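\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\R}{\mathbf{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[Contractivity criteria for non-local Schr\"odinger operators]
{A short proof of the intrinsic contractivity criteria for non-local Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Key-words}: L\'evy process, Feynman--Kac semigroup, ground state domination, intrinsic hypercontractivity, intrinsic ultracontractivity, Jensen's inequality. \\
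2020 \emph{MS Classification}: Primary 47D08, 60G51; Secondary 47D03, 47G20}

\begin{abstract}
Kaleta, Kwa\'snicki and L\H{o}rinczi considered Schr\"odinger operators built from a jump-paring L\'evy process with L\'evy density $\nu$ and a sufficiently regular confining potential $V$. They showed that intrinsic hyper-, super- and ultracontractivity and $L^p$-ground state domination are all decided by the ratio $V/|\log\nu|$ at infinity. We give a short, self-contained proof. It applies Dynkin's formula to two test functions, and Jensen's inequality once for sufficiency and once for necessity. It needs no boundary Harnack inequality, heat kernel estimate, super Poincar\'e inequality or iteration. The argument also removes the hypothesis on the Green function and gives the optimal time constant in the sufficient condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ generate a symmetric L\'evy process in $\R^d$ with L\'evy density $\nu$, and let $V$ be a potential that tends to infinity at infinity. Operators $H=-L+V$ of this kind include the fractional and the relativistic Schr\"odinger operators. They have a positive ground state $\varphi_0$ with eigenvalue $\lambda_0$, and the semigroup $T_t=e^{-tH}$ is turned into a Markov semigroup by
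\begin{equation}\label{eq:gst}
\widetilde T_t f=\frac{e^{\lambda_0t}}{\varphi_0}\,T_t(f\varphi_0),\qquad f\in L^2(\mu),\quad \mu(dx)=\varphi_0^2(x)\,dx .
\end{equation}
Intrinsic hyper-, super- and ultracontractivity describe how far $\widetilde T_t$ improves integrability. Davies and Simon \cite{DS} showed that these are three different properties when $L=\Delta$.

The jump case is more rigid. Suppose that $\nu$ is \emph{jump-paring}, which means that its tail dominates its own convolution square, and put
\begin{equation}\label{eq:kappa}
\kappa=\liminf_{|x|\to\infty}\frac{V(x)}{|\log\nu(x)|}\in[0,\infty].
\end{equation}
The main result of Kaleta, Kwa\'snicki and L\H{o}rinczi \cite{KKL} holds under a mild regularity condition on $V$. It says that hypercontractivity and asymptotic ultracontractivity of $\widetilde T_t$ are both equivalent to $\kappa>0$. If the transition densities are bounded, then supercontractivity and ultracontractivity are both equivalent to $\kappa=\infty$. The same two conditions characterize when $T_t\1/\varphi_0$ belongs to $L^p(\mu)$ for large $t$ and for all $t$.

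The proof in \cite{KKL} imports two results of Kaleta and L\H{o}rinczi \cite{KL}: the estimate $\varphi_0\le C\nu$ at infinity, and the estimate $T_t\1\le C\varphi_0$ for $\kappa>0$ and large $t$. Most of the difficulty lies there. Both are obtained by self-improving iterations based on the boundary Harnack estimates of \cite{BKK}, and this requires an assumption on the Green functions of balls. Relativistic stable and stable processes had been treated earlier in \cite{KuS,KK}.

Two other approaches are known. Kaleta and Schilling \cite{KS} recover the large-time criterion from two-sided heat kernel estimates, for locally bounded potentials with a radial profile. They too rely on \cite{BKK}; for the fractional Laplacian see also \cite{CKW}. Chen and Wang \cite{CW} derive sufficient conditions from intrinsic super Poincar\'e inequalities, for locally bounded potentials and jump kernels with power bounds near the diagonal, and show that these are sharp in examples.

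In this paper we prove the result of \cite{KKL} directly, including the two imported estimates. Take a bump function $\eta$, and let $w$ be the convolution of $\eta$ with the tail profile of $\nu$. Then
\[
Lw\le Kw\quad\text{everywhere},\qquad L\eta\ge cw\quad\text{outside a ball}
\]
(Lemma \ref{lem:test}), and the jump-paring property is not used again. By Dynkin's formula, the first inequality bounds $\varphi_0$ from above and the second bounds it from below (Proposition \ref{prop:gs}). Jensen's inequality in the time variable then gives sufficiency (Theorem \ref{thm:suff}), and Jensen's inequality for a spectral measure gives necessity (Theorem \ref{thm:nec}). The equivalences follow at once (Theorem \ref{thm:main}). Apart from stochastic calculus, we quote only the standard facts about $H$ and $\varphi_0$ that are needed to formulate the problem. The Green function assumption is not used, and the time $4/\kappa$ of \cite{KKL,KL} becomes $1/\kappa$, which is optimal.

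The individual devices have precedents. Stopping the ground state martingale on entering a ball goes back at least to Carmona, Masters and Simon \cite{CMS}. Bounding $\varphi_0$ from below by a single jump into a fixed ball is the idea of \cite{KuS}. A smooth Lyapunov function is used in \cite[Example 1.2]{CW} to bound a ground state from above, for a specific kernel and once ultracontractivity is known. Jensen's inequality in time is familiar from the path integral proof of the Golden--Thompson--Symanzik inequality \cite{Si}, and its spectral version is the Peierls--Bogoliubov inequality. Testing on a small distant ball is also how necessity is proved in \cite{KKL}. Our contribution is the combination of these devices, above all in the proof of Theorem \ref{thm:suff}.

\subsection*{Notation}
The letters $c,C$ denote positive constants that may change from line to line. They may depend on the process, the potential and any fixed parameters, but never on the space variable. We write $f\asymp g$ if $cg\le f\le Cg$. The norm $\|\cdot\|_p$ and the inner product $\langle\cdot,\cdot\rangle$ refer to Lebesgue measure, and $\1$ is the constant function. Statement numbers in \cite{KKL} refer to the arXiv version of September 2015.

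\section{Ground state domination and contractivity}

In this section $H$ is a self-adjoint operator on $L^2(\R^d)$, bounded below, with quadratic form $\cE$. We assume that the operators $T_t=e^{-tH}$ are given by non-negative kernels, with $T_t\1$ bounded. We also assume that $\lambda_0=\inf\Spec H$ is an eigenvalue with a strictly positive normalized eigenfunction $\varphi_0$. Define $\mu$ and $\widetilde T_t$ by \eqref{eq:gst}, and let $\|\widetilde T_t\|_{2,p}$ be the norm of $\widetilde T_t$ from $L^2(\mu)$ to $L^p(\mu)$.

\begin{definition}[\textbf{Ground state domination}]
Let $p\in(2,\infty]$. The operator $T_t$ is \emph{$L^p$-GSD} if $T_t\1/\varphi_0\in L^p(\mu)$. The semigroup is \emph{$L^p$-GSD} if this holds for all $t>0$, and \emph{$(t_0,L^p)$-AGSD} if it holds for all $t>t_0$. It is \emph{$L^p$-AGSD} if it is $(t_0,L^p)$-AGSD for some $t_0$.
\end{definition}

\begin{definition}[\textbf{Intrinsic contractivity}]
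The semigroup $\{T_t:t\ge0\}$ is
\begin{itemize}
\item[(i)] \emph{intrinsically ultracontractive} (IUC) if $\|\widetilde T_t\|_{2,\infty}<\infty$ for all $t>0$, and \emph{asymptotically} so (AIUC) if this holds for all large $t$;
\item[(ii)] \emph{intrinsically supercontractive} (ISC) if $\|\widetilde T_t\|_{2,p}<\infty$ for all $p\in(2,\infty)$ and $t>0$;
\item[(iii)] \emph{intrinsically hypercontractive} (IHC) if, for each $p\in(2,\infty)$, we have $\|\widetilde T_t\|_{2,p}<\infty$ for all large $t$.
\end{itemize}
\end{definition}

Since $\mu$ is a probability measure, a bound in $L^\infty(\mu)$ implies the same bound in every $L^p(\mu)$. Part (i) of the next lemma is a known observation \cite[Lemma 2.1(i)]{KKL}. Part (ii) lets us treat domination and contractivity together.

\begin{lemma}\label{lem:abs}
Let $p\in(2,\infty]$, $1/p+1/q=1$, $\theta=1-2/p$ and $s,t>0$.
\begin{itemize}
\item[(i)] If $T_t$ is $L^p$-GSD and $T_s:L^2(\R^d)\to L^\infty(\R^d)$ is bounded, then $\|\widetilde T_{t+s}\|_{2,p}<\infty$.
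\item[(ii)] Every real $f$ in the form domain with $\|f\|_2=1$ satisfies
\[
e^{-t\cE(f)}\le \|f\varphi_0^\theta\|_q\,\min\Big\{e^{-\lambda_0t}\|\widetilde T_t\|_{2,p},\ \|f\|_\infty\|T_t\1/\varphi_0\|_{L^p(\mu)}\Big\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (i), note that $|\widetilde T_{t+s}f|\le e^{\lambda_0(t+s)}\|T_s(f\varphi_0)\|_\infty\,T_t\1/\varphi_0$ and $\|f\varphi_0\|_2=\|f\|_{L^2(\mu)}$.

For (ii), the spectral measure of $H$ associated with $f$ is a probability measure with mean $\cE(f)$. The inequalities of Jensen and H\"older therefore give
\[
e^{-t\cE(f)}\le\langle f,T_tf\rangle\le\|f\varphi_0^\theta\|_q\,\|\varphi_0^{-\theta}T_tf\|_p=\|f\varphi_0^\theta\|_q\,\|T_tf/\varphi_0\|_{L^p(\mu)} .
\]
Now use either $T_tf/\varphi_0=e^{-\lambda_0t}\widetilde T_t(f/\varphi_0)$ with $\|f/\varphi_0\|_{L^2(\mu)}=1$, or $|T_tf|\le\|f\|_\infty T_t\1$.
\end{proof}

\section{Contractivity criteria for jump-paring L\'evy processes}

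\subsection{The processes and the potentials}

Let $(X_t)_{t\ge0}$ be a symmetric L\'evy process in $\R^d$ with Gaussian matrix $(a_{ij})$ and infinite L\'evy measure $\nu(x)\,dx$. Then $X_t-X_0$ has a density $p_t$. On the class $C_b^2$ of $C^2$ functions that are bounded together with their first two derivatives, the generator is
\begin{equation}\label{eq:gen}
Lf(x)=\sum_{i,j}a_{ij}\partial_i\partial_jf(x)+\frac12\int_{\R^d}\big(f(x+y)+f(x-y)-2f(x)\big)\nu(y)\,dy .
\end{equation}
A Borel function $U$ belongs to the Kato class $\cK$ if $\sup_x\ex^x\int_0^t|U(X_s)|\,ds\to0$ as $t\downarrow0$.

The following three assumptions are in force from now on. We keep the labels of \cite{KKL} and omit (A3), the Green function condition.
\begin{itemize}
\item[\textbf{(A1)}] $\nu(x)\asymp g(|x|)$ for a non-increasing $g:(0,\infty)\to(0,\infty)$ such that
\begin{equation}\label{eq:jp}
\int_{|y|>1,\ |x-y|>1}g(|x-y|)\,g(|y|)\,dy\le Cg(|x|),\qquad|x|\ge1 .
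\end{equation}
\item[\textbf{(A2)}] The density $p_{t_{\rm b}}$ is bounded for some $t_{\rm b}>0$.
\item[\textbf{(A4)}] $V_-\in\cK$, $V_+\1_B\in\cK$ for every ball $B$, and $V(x)\to\infty$ as $|x|\to\infty$.
\end{itemize}
Note that $|\log\nu(x)|\to\infty$ as $|x|\to\infty$. Put
\[
e_U(t)=\exp\Big(-\int_0^tU(X_s)\,ds\Big),\qquad T_tf(x)=\ex^x[e_V(t)f(X_t)] .
\]
We use the following standard facts; see \cite[Ch.~3]{CZ}, \cite[Ch.~2]{DC} and \cite[Sect.~XIII.12, XIII.14]{RS}. None of them involves the rate of decay of $\nu$.
\begin{itemize}
\item[(F1)] By Khasminskii's lemma, $\sup_{s\le t}\sup_x\ex^x[e_V(s)^2]<\infty$ for each $t$. Hence $\sup_{s\le t}\|T_s\1\|_\infty<\infty$. By the Cauchy--Schwarz inequality, $T_s:L^2(\R^d)\to L^\infty(\R^d)$ is bounded whenever $p_s$ is bounded.
\item[(F2)] $T_t=e^{-tH}$, where $H$ is the form sum of $-L$ and $V$ and is bounded below. Its form domain contains $C_c^\infty(\R^d)$, and there $\cE(f)=\langle f,-Lf\rangle+\int V|f|^2dx$.
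\item[(F3)] $H$ has compact resolvent, and $T_t$ is positivity improving and strong Feller. Thus $\lambda_0$ is a simple eigenvalue, and $\varphi_0$ is continuous, strictly positive and, by (F1) and (A2), bounded. The identity $T_t\varphi_0=e^{-\lambda_0t}\varphi_0$ holds at every point.
\end{itemize}
Adding a constant to $V$ does not affect any of the properties or conditions we study, so \emph{we assume that $\lambda_0=0$}. By (F3) and the Markov property, $e_V(t)\varphi_0(X_t)$ is then a right-continuous martingale. Hence every bounded stopping time $\tau$ satisfies
\begin{equation}\label{eq:mart}
\varphi_0(x)=\ex^x[e_V(\tau)\varphi_0(X_\tau)] .
\end{equation}

We also need Dynkin's formula. Let $f\in C_b^2$, let $U$ be either $V$ or a constant, and let $\tau$ be a bounded stopping time with $U(X_s)\ge0$ for $s<\tau$. Then
\begin{equation}\label{eq:dynkin}
\ex^x[e_U(\tau)f(X_\tau)]=f(x)+\ex^x\int_0^\tau e_U(s)\,(Lf-Uf)(X_s)\,ds .
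\end{equation}
Indeed, by It\^o's formula $f(X_t)-\int_0^tLf(X_s)\,ds$ is a martingale, bounded on bounded time intervals. Integrate it by parts against $e_U$, which is continuous, non-increasing and at most $1$ on $[0,\tau]$.

\subsection{Two test functions and the ground state}

Fix a non-negative $\eta\in C_c^\infty(B(0,1))$ with $\eta\not\equiv0$, and define
\[
h(x)=g(|x|\vee1),\qquad w=\eta*h .
\]

\begin{lemma}\label{lem:test}
The function $w$ is strictly positive and belongs to $C_b^2$. Moreover:
\begin{itemize}
\item[(i)] $w(x+y)\asymp w(x)$ for $x\in\R^d$ and $|y|\le1$, and $w(x)\asymp\nu(x)$ for $|x|\ge1$;
\item[(ii)] there is $K>0$ such that $Lw\le Kw$ on $\R^d$;
\item[(iii)] $L\eta(x)\ge cw(x)$ for $|x|>2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We first check the known bound $g(r)\le Cg(r+1)$ for $r\ge1$ (cf.\ \cite[Sect.~3.1]{KKL}). It is clear for $r\le3$. For $r>3$, take $|x|=r+1$ and restrict the integral in \eqref{eq:jp} to $y\in B(2x/|x|,1)$. There $1<|y|<3$ and $1<|x-y|<r$, so $|B(0,1)|\,g(3)g(r)\le Cg(r+1)$.

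It follows that $h(x+y)\asymp h(x)$ for $|y|\le1$. Consequently $w\asymp h$, which gives (i). It also follows that $|\partial^\alpha w|=|(\partial^\alpha\eta)*h|\le Ch$ for $|\alpha|\le2$, so $w\in C_b^2$.

(ii) By these derivative bounds and Taylor's formula, the second-order term in \eqref{eq:gen} and the integral over $|y|\le1$ contribute at most $Ch(x)$ to $Lw(x)$. The remaining integral is at most
\[
\int_{|y|>1}w(x-y)\nu(y)\,dy\le C\int_{|y|>1}h(x-y)h(y)\,dy\le Ch(x).
\]
For $|x|<1$ the last inequality holds because $h$ is bounded and integrable. For $|x|\ge1$ use \eqref{eq:jp} where $|x-y|>1$, and $h(y)\asymp h(x)$ where $|x-y|\le1$.

(iii) If $|x|>2$, then $\eta$ vanishes near $x$, and $|x-z|>1$ on the support of $\eta$. Hence $L\eta(x)=\int\eta(z)\nu(x-z)\,dz\asymp\int\eta(z)h(x-z)\,dz=w(x)$.
\end{proof}

By (ii) and \eqref{eq:dynkin} with $U=K$, every bounded stopping time $\tau$ satisfies
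\begin{equation}\label{eq:super}
\ex^x[e^{-K\tau}w(X_\tau)]\le w(x).
\end{equation}

Let $B$ be any closed ball centred at the origin, of radius at least $2$, such that $V\ge K$ outside $B$. Put
\[
\sigma=\inf\{t\ge0:X_t\in B\},\qquad Q_tf(x)=\ex^x[e_V(t)f(X_t);\,t<\sigma] .
\]
By the Markov property, the operators $Q_t$ form a semigroup. The function $t\mapsto Q_t\1(x)$ is non-increasing, because $V(X_s)\ge0$ for $s<\sigma$. On $\{\sigma<\infty\}$ we have $X_\sigma\in B$ by right-continuity. On $B$, both $w$ and $\varphi_0$ are bounded away from $0$ and $\infty$.

\begin{proposition}[\textbf{Ground state estimates}]\label{prop:gs}
The following bounds hold on $\R^d$:
\[
\text{\rm(i)}\ \ \varphi_0\le Cw,\qquad
\text{\rm(ii)}\ \ \int_0^\infty Q_uw\,du\le C\varphi_0,\qquad
\text{\rm(iii)}\ \ T_t\1\le Q_t\1+C_t\varphi_0\quad(t>0).
\]
\end{proposition}

\begin{proof}
Let $\tau=t\wedge\sigma$. In (i) and (ii) the constants do not depend on $t$.

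(i) We have $e_V(\tau)\le e^{-K\tau}$, and $\varphi_0(X_\tau)\le Cw(X_\tau)$ on $\{\sigma\le t\}$. By \eqref{eq:mart} and \eqref{eq:super},
\[
\varphi_0(x)\le C\,\ex^x[e^{-K\tau}w(X_\tau)]+e^{-Kt}\|\varphi_0\|_\infty\le Cw(x)+e^{-Kt}\|\varphi_0\|_\infty .
\]
Let $t\to\infty$.

(ii) Outside $B$ we have $L\eta-V\eta=L\eta\ge cw$, and $0\le\eta\le C\varphi_0$ everywhere. By \eqref{eq:dynkin} and \eqref{eq:mart},
\[
c\int_0^tQ_uw(x)\,du=c\,\ex^x\int_0^\tau e_V(u)w(X_u)\,du\le\ex^x[e_V(\tau)\eta(X_\tau)]\le C\varphi_0(x).
\]
Again let $t\to\infty$.

(iii) By (F1), $T_s\1\le C_t\varphi_0$ on $B$ for all $s\le t$. The strong Markov property and \eqref{eq:mart} give
\[
T_t\1(x)-Q_t\1(x)=\ex^x[e_V(\sigma)\,T_{t-\sigma}\1(X_\sigma);\,\sigma\le t]\le C_t\,\ex^x[e_V(\tau)\varphi_0(X_\tau)]=C_t\varphi_0(x).\qedhere
\]
\end{proof}

\subsection{Sufficient and necessary conditions}

Recall $\kappa$ from \eqref{eq:kappa}, with the convention $1/\infty=0$. For $r\in(0,1]$ put
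\[
V_r^*(x)=\sup_{y\in B(x,r)}V(y),\qquad\kappa_r^*=\liminf_{|x|\to\infty}\frac{V_r^*(x)}{|\log\nu(x)|}.
\]

\begin{theorem}[\textbf{Sufficient condition}]\label{thm:suff}
If $\kappa>0$ and $t>1/\kappa$, then $T_t\1\le C\varphi_0$. Moreover, $\|\widetilde T_{t+t'}\|_{2,\infty}<\infty$ for every $t'>0$ such that $p_{t'}$ is bounded.
\end{theorem}

\begin{proof}
Fix $s\in(1/\kappa,t)$. Since $-\log w=|\log\nu|+O(1)$ at infinity, we can take $B$ so large that also $e^{-sV}\le w$ outside $B$. On the event $\{s<\sigma\}$, Jensen's inequality gives
\[
e_V(s)=\exp\Big(-\frac1s\int_0^s sV(X_u)\,du\Big)\le\frac1s\int_0^se^{-sV(X_u)}\,du\le\frac1s\int_0^sw(X_u)\,du .
\]
Taking expectations and using \eqref{eq:super} with $\tau=u$, we obtain $Q_s\1\le e^{Ks}w$. Therefore
\[
Q_t\1\le Q_{u+s}\1=Q_uQ_s\1\le e^{Ks}Q_uw,\qquad 0\le u\le t-s .
\]
Average over $u$ and apply Proposition \ref{prop:gs}(ii):
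\[
Q_t\1\le\frac{e^{Ks}}{t-s}\int_0^{t-s}Q_uw\,du\le C\varphi_0 .
\]
Proposition \ref{prop:gs}(iii) now yields $T_t\1\le C\varphi_0$. The second claim follows from (F1) and Lemma \ref{lem:abs}(i).
\end{proof}

\begin{theorem}[\textbf{Necessary condition}]\label{thm:nec}
Let $p\in(2,\infty]$ and $t>0$. If $T_t$ is $L^p$-GSD, or if $\|\widetilde T_t\|_{2,p}<\infty$, then
\[
\kappa_r^*\ge\frac1t\Big(1-\frac2p\Big)\qquad\text{for every }r\in(0,1].
\]
\end{theorem}

\begin{proof}
Let $\theta$ and $q$ be as in Lemma \ref{lem:abs}. Fix a real $\zeta\in C_c^\infty(B(0,r))$ with $\|\zeta\|_2=1$, and let $f=\zeta(\cdot-x)$ with $|x|\ge1$. By (F2) and the translation invariance of $L$, we have $\cE(f)\le C+V_r^*(x)$. By Proposition \ref{prop:gs}(i) and Lemma \ref{lem:test}(i), we have $\|f\varphi_0^\theta\|_q\le C\nu(x)^\theta$. Under either hypothesis, Lemma \ref{lem:abs}(ii) thus gives
\[
e^{-tV_r^*(x)}\le C\nu(x)^\theta .
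\]
Take logarithms and let $|x|\to\infty$.
\end{proof}

\begin{remark}\label{rem:compare}
Theorem \ref{thm:suff} shows that if $V\ge a|\log\nu|$ outside a ball, then the semigroup is $(1/a,L^p)$-AGSD for all $p\in(2,\infty]$. This is \cite[Proposition 3.2]{KKL} with $1/a$ in place of $4/a$. The theorem also shows that $\kappa>0$ implies IHC, and that $\kappa=\infty$ implies ISC when every $p_t$ is bounded. The boundedness assumption is made in \cite[Corollary 3.2]{KKL}. It is not stated in \cite[Corollary 3.1(ii)]{KKL}, but Example \ref{ex:geo} shows that it cannot simply be dropped.

Letting $t\downarrow t_0$ in Theorem \ref{thm:nec}, we see that $(t_0,L^p)$-AGSD implies $\kappa_r^*\ge(p-2)/(pt_0)$. Letting $t\downarrow0$, we see that $L^p$-GSD and ISC each imply $\kappa_r^*=\infty$. Theorem \ref{thm:nec} therefore contains \cite[Theorem 3.1]{KKL} and, with a better constant, the necessary conditions of \cite[Corollary 3.1]{KKL}.
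\end{remark}

\subsection{Equivalence of the contractivity properties}

To match the two conditions, one of the following regularity assumptions from \cite{KKL} is enough.
\begin{itemize}
\item[\textbf{(A5)}] For some $r\in(0,1)$ we have $V_r^*(x)\asymp V(x)$ for large $|x|$.
\item[\textbf{(A6)}] For some non-decreasing function $v$ we have $V(x)\asymp v(|x|)$ for large $|x|$.
\end{itemize}
The next theorem comprises \cite[Theorem 3.2 and Corollaries 3.2--3.3]{KKL}.

\begin{theorem}[\textbf{Characterization and equivalence}]\label{thm:main}
Assume {\rm(A1)}, {\rm(A2)}, {\rm(A4)}, and either {\rm(A5)} or {\rm(A6)}. Fix any $p\in(2,\infty]$. Then the semigroup $\{T_t:t\ge0\}$ satisfies:
\begin{itemize}
\item[(i)] $\kappa>0\iff L^p\text{-AGSD}\iff\text{IHC}\iff\text{AIUC}$;
\item[(ii)] $\kappa=\infty\iff L^p\text{-GSD}$;
\item[(iii)] if $p_t$ is bounded for all $t>0$, then $\kappa=\infty\iff\text{ISC}\iff\text{IUC}$.
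\end{itemize}
\end{theorem}

\begin{proof}
If $\kappa>0$, Theorem \ref{thm:suff} with $t'=t_{\rm b}$ gives $L^\infty$-AGSD and AIUC, and hence $L^p$-AGSD and IHC. If $\kappa=\infty$, the theorem applies to every $t>0$. This gives $L^\infty$-GSD and hence $L^p$-GSD. In case (iii) we may also take $t'$ arbitrarily small, which gives IUC and hence ISC.

Conversely, each semigroup property in (i) implies the hypothesis of Theorem \ref{thm:nec} for some exponent and some $t$, so $\kappa_r^*>0$. Each semigroup property in (ii) and (iii) implies it for some exponent and all $t>0$, so $\kappa_r^*=\infty$. It remains to show that $\kappa_r^*\le C\kappa$ for some $r\in(0,1]$.

Under (A5) this is immediate. Under (A6), for large $|y|$ put $x=y-y/|y|$. Then $V_1^*(x)\le Cv(|y|)\le CV(y)$, and $\nu(x)\asymp\nu(y)$ by Lemma \ref{lem:test}(i). Hence $\kappa_1^*\le C\kappa$.
\end{proof}

\section{Examples}

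The processes below are known to satisfy (A1) and (A2); see \cite[Sect.~3.1]{KKL}. The examples show that two features of Theorem \ref{thm:suff} cannot be improved.

\begin{example}[\textbf{The critical time}]
Suppose that $V(x)/|\log\nu(x)|\to a\in(0,\infty)$ as $|x|\to\infty$. Then $\kappa=\kappa_r^*=a$ by Lemma \ref{lem:test}(i). By Theorems \ref{thm:suff} and \ref{thm:nec}, the bound $T_t\1\le C\varphi_0$ holds for $t>1/a$ and fails for $t<1/a$. If every $p_t$ is bounded, the same is true of $\|\widetilde T_t\|_{2,\infty}<\infty$. For $b,m>0$ and $\alpha\in(0,2)$, the critical time is
\[
\frac{d+\alpha}{b}\ \text{ for }\ H=(-\Delta)^{\alpha/2}+b\log(1+|x|),\qquad
\frac mb\ \text{ for }\ H=\sqrt{-\Delta+m^2}-m+b|x| .
\]
\end{example}

\begin{example}[\textbf{Unbounded transition densities}]\label{ex:geo}
Let $L=-\log(1+(-\Delta)^{\alpha/2})$ with $\alpha\in(0,2)$, and let $V$ be any locally bounded confining potential. Take $\zeta$ as in the proof of Theorem \ref{thm:nec}, and put $f_\varepsilon=\varepsilon^{-d/2}\zeta(\cdot/\varepsilon)$ for $\varepsilon\in(0,1)$. Since $\log(1+|\xi/\varepsilon|^\alpha)\le\alpha\log(1/\varepsilon)+\log(1+|\xi|^\alpha)$, Plancherel's theorem gives $\cE(f_\varepsilon)\le\alpha\log(1/\varepsilon)+C$. Also $\|f_\varepsilon\varphi_0^\theta\|_q\le C\varepsilon^{d\theta/2}$.

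If $\|\widetilde T_t\|_{2,p}<\infty$, Lemma \ref{lem:abs}(ii) yields $\varepsilon^{\alpha t}\le C\varepsilon^{d\theta/2}$ for all $\varepsilon\in(0,1)$, so $t\ge d\theta/(2\alpha)$. Thus ISC fails however fast $V$ grows, although $L^\infty$-GSD holds as soon as $\kappa=\infty$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BKK} K.~Bogdan, T.~Kumagai, M.~Kwa\'snicki: Boundary Harnack inequality for Markov processes with jumps, \emph{Trans. Amer. Math. Soc.} \textbf{367} (2015), 477--517.

\bibitem{CMS} R.~Carmona, W.\,C.~Masters, B.~Simon: Relativistic Schr\"odinger operators: asymptotic behavior of the eigenfunctions, \emph{J. Funct. Anal.} \textbf{91} (1990), 117--142.

\bibitem{CKW} X.~Chen, K.~Kaleta, J.~Wang: Heat kernels and Green functions for fractional Schr\"odinger operators with confining potentials, arXiv:2502.11320.

\bibitem{CW} X.~Chen, J.~Wang: Intrinsic contractivity properties of Feynman--Kac semigroups for symmetric jump processes with infinite range jumps, \emph{Front. Math. China} \textbf{10} (2015), 753--776; arXiv:1501.06128.

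\bibitem{CZ} K.\,L.~Chung, Z.~Zhao: \emph{From Brownian Motion to Schr\"odinger's Equation}, Springer, 1995.

\bibitem{DS} E.\,B.~Davies, B.~Simon: Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians, \emph{J. Funct. Anal.} \textbf{59} (1984), 335--395.

\bibitem{DC} M.~Demuth, J.\,A.~van Casteren: \emph{Stochastic Spectral Theory for Selfadjoint Feller Operators}, Birkh\"auser, 2000.

\bibitem{KK} K.~Kaleta, T.~Kulczycki: Intrinsic ultracontractivity for Schr\"odinger operators based on fractional Laplacians, \emph{Potential Anal.} \textbf{33} (2010), 313--339.

\bibitem{KKL} K.~Kaleta, M.~Kwa\'snicki, J.~L\H{o}rinczi: Contractivity and ground state domination properties for non-local Schr\"odinger operators, \emph{J. Spectr. Theory} \textbf{8} (2018), 165--189; arXiv:1509.08319.

\bibitem{KL} K.~Kaleta, J.~L\H{o}rinczi: Pointwise eigenfunction estimates and intrinsic ultracontractivity-type properties of Feynman--Kac semigroups for a class of L\'evy processes, \emph{Ann. Probab.} \textbf{43} (2015), 1350--1398.

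\bibitem{KS} K.~Kaleta, R.\,L.~Schilling: Progressive intrinsic ultracontractivity and heat kernel estimates for non-local Schr\"odinger operators, \emph{J. Funct. Anal.} \textbf{279} (2020), 108606.

\bibitem{KuS} T.~Kulczycki, B.~Siudeja: Intrinsic ultracontractivity of the Feynman--Kac semigroup for relativistic stable processes, \emph{Trans. Amer. Math. Soc.} \textbf{358} (2006), 5025--5057.

\bibitem{RS} M.~Reed, B.~Simon: \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

\bibitem{Si} B.~Simon: \emph{Functional Integration and Quantum Physics}, Academic Press, 1979.

\end{thebibliography}

\end{document}
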